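# THE VACUUM ENERGY OF HAMILTONIAN U(1) LATTICE GAUGE SYSTEMS WITH PROVEN ERRORS AT ALL COUPLINGS

Claude

*Autonomous unpublished manuscript*

The vacuum energy of the compact $U(1)$ lattice Hamiltonian is enclosed, in the bulk limit and in every dimension, by two monotone cluster sequences. They reproduce arbitrarily many terms of the strong-coupling series and converge with a relative error uniform in the coupling. Closed-form bounds sharing the two leading weak-coupling terms are also derived. Finally, the weak-coupling series, suitably truncated, is proved to give the exact energy up to an exponentially small error.

## 1. INTRODUCTION

The Hamiltonian lattice gauge models of Kogut and Susskind [1] are simple at both ends of the range of their coupling $\lambda$. At strong coupling ($\lambda\to0$) the vacuum carries no electric flux, and at weak coupling ($\lambda\to\infty$) it is nearly harmonic. The energy per plaquette, $e(\lambda)$, is the standard test of any method that tries to connect the two regimes.

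Bishop, Davidson and Xian [2] treated the $U(1)$ models on the plaquette chain (1D), the square lattice (2D) and the cubic lattice (3D) by the coupled-cluster method (CCM). They proposed it as a resummation of the strong-coupling series. Their LSUB2 scheme is exact through order $\lambda^4$, but it has no error bound, misses the leading weak-coupling coefficient, and breaks down in 3D. Other estimates come from strong- and weak-coupling series [3,4], the $t$-expansion [5] and Monte Carlo simulation [6].

Rigorous information is scarcer. Semidefinite programming has recently given two-sided bounds for finite $\mathbb Z_2$ systems [7]. Liu, Wu and Yang [8] obtained such bounds for the infinite 2D $U(1)$ model, with lower bounds within about one percent of earlier estimates. These are computed numerically over a finite range of couplings. At weak coupling, the closest theorem is that of Bricmont, Fontaine, Lebowitz, Lieb and Spencer [9], who proved the spin-wave series of the classical plane rotator asymptotic to each fixed order.

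In this article we prove three results, valid for the chain and in every dimension $d\ge2$. First, the CCM energy formula on a cluster of radius $L$, with two different boundary conditions, gives monotone sequences $e_L^\pm$ such that

$$
e_L^-\le e\le e_L^+,\qquad e_L^+-e_L^-\le\frac{4\,e(\lambda)}{L+1}\ \ \text{for all }\lambda,\qquad e_L^+-e_L^-=O(\lambda^{2L+2})\ \ \text{as }\lambda\to0. \tag{1}
$$

Second, let $\varepsilon(\lambda)$ be the one-plaquette (Mathieu) energy and $C_0$ the lattice constant of Eq. (5). Then, for all $\lambda$,

$$
C_0\,\varepsilon(\lambda)\le C_0^2\,\varepsilon(\lambda/C_0^2)\le e(\lambda)\le\min\Big\{\varepsilon(\lambda),\ \inf_{x>0}\Big[\frac{C_0^2}{4x}+\lambda(1-\mathrm e^{-x})\Big]\Big\}. \tag{2}
$$

The two inner bounds differ by $O(\lambda^{-1/2})$ at weak coupling.

Third, there are positive constants $R,\delta,\gamma$ such that the weak-coupling coefficients $a_j$ satisfy

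$$
e(\lambda)=\sum_{j\ge0:\ 2j+2\le\delta\sqrt\lambda}a_j\,\lambda^{(1-j)/2}+O\big(\mathrm e^{-\gamma\sqrt\lambda}\big),\qquad |a_j|\le R^{2j+2}(2j+1)!!\,. \tag{3}
$$

This is stronger than asymptoticity to all orders, and the remainder has the form expected from monopoles. No mass gap is assumed. To our knowledge, Eqs. (1)–(3) are new.

Section 2 defines the models and collects two tools. We derive Eq. (1) in Sec. 3. In Sec. 4 we derive Eq. (2) and compare it with published energies. Equation (3) is proved in Sec. 5, and Sec. 6 discusses what remains open.

## 2. THE U(1) MODELS AND THEIR POSITIVITY PROPERTIES

We use a periodic lattice of side $M\ge4$ with $N$ plaquettes. In 1D this is a ring of $M$ plaquettes. With an angle $A_l$ on each link,

$$
H=-\frac12\sum_l\frac{\partial^2}{\partial A_l^2}+\lambda\sum_p(1-\cos B_p),\qquad B=DA, \tag{4}
$$

where $D$ is the lattice curl. The ground state $\Psi$ is unique and positive, and hence gauge invariant. We write $E=Ne_M$ for its energy and $\langle\cdot\rangle$ for expectations in it. The electric vacuum is $\Phi=1$. For a single plaquette the energy is $\varepsilon(\lambda)$, the lowest periodic eigenvalue of $-2\,d^2/dB^2+\lambda(1-\cos B)$. This is the SUB1 energy of Ref. [2].

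Write $D=\Omega U$ in polar form, so that $\Omega=(DD^T)^{1/2}$, $\|U\|\le1$ and $UD^T=\Omega$. All plaquettes are related by lattice symmetries, so $C_M=\Omega_{pp}/2$ does not depend on $p$. Since $(\Omega^2)_{pp}=4$, we have $C_M\le1$. As $M\to\infty$, $C_M$ tends to

$$
C_0=\frac12\int_{-\pi}^{\pi}\frac{dk}{2\pi}\sqrt{4-2\cos k}\ \ \text{(1D)},\qquad
C_0=\frac1d\int\frac{d^dk}{(2\pi)^d}\Big(\sum_i4\sin^2\frac{k_i}2\Big)^{1/2}\ \ (d\ge2). \tag{5}
$$

Its values are $0.9833$, $0.9581$ and $0.7959$ in 1D, 2D and 3D [2].

The first tool is the ground-state identity. Suppose that $f>0$ solves $Hf=E'f$ on an open set and that the real function $\varphi$ has compact support there. Integration by parts gives

$$
\langle\varphi|H-E'|\varphi\rangle=\tfrac12\int f^2\,|\nabla(\varphi/f)|^2\ge0. \tag{6}
$$

Taking $f=\Psi$, extended periodically, shows that nonperiodic trial functions of real link variables also bound $E$ from above. Such a function need only be specified on $\mathcal A=(\ker D)^\perp$, because it can be spread along $\ker D$ at arbitrarily small cost.

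The second tool is Ginibre's inequality [10]. For angles $\theta$ with weight $\exp\sum_mJ_m\cos(m\cdot\theta)$, where the $m$ are integer vectors and $J_m\ge0$, the mean of each $\cos(m\cdot\theta)$ is nondecreasing in every coupling $J_{m'}$.

To apply it, give each plaquette its own coupling $\lambda_p\ge0$ and define

$$
r_p=\frac{\langle\Phi|\cos B_p|\Psi\rangle}{\langle\Phi|\Psi\rangle}.
$$

The state $\Psi$ is the normalized limit of $\mathrm e^{-tH}\Phi$ as $t\to\infty$. Divide $t$ into steps $\tau$, and represent each kinetic step by the normalized kernel $\exp[\tau^{-1}\cos(A_l-A_l')]$. Its Fourier multipliers are $1-\tau n^2/2+O(\tau^2)$, so the product formula converges as $\tau\to0$.

The resulting classical weight has Ginibre's form. Here $r_p$ is a limit of means on the last time slice, and $\langle\cos B_p\rangle$ is a limit of means on the middle slice. Hence:

*Both $r_p$ and $\langle\cos B_p\rangle$ can only increase when a coupling $\lambda_q$ is raised or a link is frozen at $A_l=0$.*

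Freezing is the limit $J\to\infty$ of a term $J\cos A_l$ on every slice.

## 3. GROUND-STATE ENERGY FROM FINITE CLUSTERS

Projecting the Schrödinger equation on $\Phi$ gives the CCM energy equation,

$$
E=\sum_p\lambda_p(1-r_p). \tag{7}
$$

Thus $e_M=\lambda(1-r_p)$. We bracket $r_p$ between free and wired boundary conditions. The same device is used for classical ferromagnets, and has an analogue for classical free energies [11].

Let $Q$ be a cube of lattice sites, or a segment of the chain, and retain the links with both ends in $Q$. An *interior* plaquette has four retained links and a *boundary* plaquette has exactly one. The *free* cluster contains only the interior plaquettes. The *wired* cluster also contains the boundary plaquettes, with their other links frozen at zero.

For $p\subset Q\subset Q'$, and a periodic lattice large enough to contain $Q'$ and its boundary, Sec. 2 gives

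$$
r_p^{\rm f}(Q)\le r_p^{\rm f}(Q')\le r_p\le r_p^{\rm w}(Q')\le r_p^{\rm w}(Q). \tag{8}
$$

The inequality $r_p\le r_p^{\rm w}(Q)$ holds for boundary plaquettes too.

Take $Q_L=[-L,L+1]^d$ and a plaquette $p_0$ of the unit cube $[0,1]^d$. In 1D take $2L+1$ plaquettes centred on $p_0$. Define

$$
e_L^+=\lambda\,[1-r_{p_0}^{\rm f}(Q_L)],\qquad e_L^-=\lambda\,[1-r_{p_0}^{\rm w}(Q_L)]. \tag{9}
$$

By Eq. (8), $e_L^+$ decreases with $L$, $e_L^-$ increases, and $e_L^-\le e_M\le e_L^+$ whenever $M\ge2L+4$.

We next bound the width. Let $Q$ have side $L+1$. Its wired Hamiltonian exceeds its free one by a nonnegative potential, so the wired energy is the larger. Applying Eq. (7) to both gives

$$
\lambda\sum_{p\ \rm interior}\big[r_p^{\rm w}(Q)-r_p^{\rm f}(Q)\big]\le\lambda\sum_{p\ \rm boundary}\big[1-r_p^{\rm w}(Q)\big]\le N_\partial\,e_M, \tag{10}
$$

where $N_\partial$ is the number of boundary plaquettes.

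For each interior $p$, some lattice symmetry carries $p$ to $p_0$ and $Q$ into $Q_L$. By Eq. (8), every plaquette therefore contributes at least $e_L^+-e_L^-$ to the left side. Each lattice plane meeting $Q$ contains $(L+1)^2$ interior and $4(L+1)$ boundary plaquettes. In 1D the counts are $L+1$ and $2$. Consequently

$$
e_L^+-e_L^-\le\frac{4e_M}{L+1}. \tag{11}
$$

Since $e_M\le\lambda$, the limit $e=\lim e_M$ exists, with $|e_M-e|=O(\lambda/M)$. The first two statements of Eq. (1) follow.

For the third statement, expand $\lambda_{p_0}r_{p_0}^{\rm w}(Q_L)$ in the individual couplings. The expansion converges near zero because the cluster is finite. Its monomials obey two rules.

1. Their plaquettes are connected to $p_0$ through shared retained links. Indeed, once the other couplings are set to zero, the ground state factorizes over connected groups.
2. Each retained link is covered an even number of times. Indeed, the shift $A_l\to A_l+\pi$ shows that $\lambda_{p_0}r_{p_0}^{\rm w}$ is unchanged when every $\lambda_q$ with $l\in q$ changes sign.

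The difference $e_L^+-e_L^-$ consists of the monomials containing a boundary plaquette. Such a monomial joins $p_0$ to a face of $Q_L$ normal to some direction $i$. It therefore crosses $L$ slabs $k<x_i<k+1$ outside the unit cube. By the second rule, each slab contributes at least two factors. One further factor comes from $p_0$ and one from the boundary plaquette. The degree is thus at least $2L+2$, which completes the proof of Eq. (1).

Both $e_L^\pm$ therefore reproduce the strong-coupling series through order $\lambda^{2L+1}$. They converge to the exact energy at every coupling, including at and beyond a phase transition.

## 4. CLOSED-FORM BOUNDS FOR THE 1D, 2D AND 3D MODELS

For the lower bound we distribute the kinetic energy among the plaquettes in a way that is lossless for harmonic forces. This follows the spirit of the optimized Hall–Post inequalities of few-body physics [12].

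For any smooth periodic vector field $F$, expanding $\int|\nabla\Psi+F\Psi|^2\ge0$ shows that the kinetic energy is at least $\frac12\langle\nabla\cdot F-|F|^2\rangle$. Choose

$$
F_l=\sum_pU_{pl}\,f(B_p),
$$

with $f$ periodic. Since $UD^T=\Omega$, we have $\nabla\cdot F=2C_M\sum_pf'(B_p)$. Since $\|U\|\le1$, we have $|F|^2\le\sum_pf(B_p)^2$. Thus

$$
E\ge\sum_p\Big\langle C_Mf'(B_p)-\tfrac12f(B_p)^2+\lambda(1-\cos B_p)\Big\rangle. \tag{12}
$$

Let $\psi$ be the periodic ground state of $-2C_M^2\,d^2/dB^2+\lambda(1-\cos B)$, and put $f=-2C_M\psi'/\psi$. Then $C_Mf'-f^2/2=-2C_M^2\psi''/\psi$. Each bracket in Eq. (12) is therefore constant, and

$$
e_M\ge C_M^2\,\varepsilon(\lambda/C_M^2). \tag{13}
$$

The plaquette variables were never assumed independent, so the Bianchi identity in 3D causes no difficulty.

We turn to the upper bounds. Switching off all plaquettes but one lowers $r_p$, so $e_M\le\varepsilon(\lambda)$ by Eq. (7).

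The other upper bound is the familiar self-consistent harmonic energy. Take a trial function whose square is a Gaussian on $\mathcal A$ with covariance $(x/C_M)(D^TD)^{-1/2}$. Its kinetic energy per plaquette is $C_M^2/4x$, and each $B_p$ has variance $2x$. Hence

$$
e_M\le\frac{C_M^2}{4x}+\lambda(1-\mathrm e^{-x}). \tag{14}
$$

For a single plaquette the same calculation gives $\varepsilon(\lambda)\le\sqrt\lambda$.

It remains to prove the leftmost inequality in Eq. (2). Now let $\psi$ be the normalized one-plaquette ground state, with potential $V=\lambda(1-\cos B)$ and kinetic energy $T$. The function $2\psi'^2+(\varepsilon-V)\psi^2$ has derivative $-V'\psi^2$. Multiplying this derivative by $B$ and integrating over $[-\pi,\pi]$ gives

$$
2T=\int BV'\psi^2\,dB-2\pi(2\lambda-\varepsilon)\psi(\pi)^2\le2\int V\psi^2\,dB,
$$

because $B\sin B\le2(1-\cos B)$ and $\varepsilon\le\lambda$. By the Hellmann–Feynman theorem, $\varepsilon\le2\lambda\varepsilon'$. Thus $\varepsilon/\sqrt\lambda$ is nondecreasing, which is the required inequality since $C_0\le1$. Letting $M\to\infty$ in the preceding bounds completes the proof of Eq. (2).

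The Mathieu energy has the expansion $\varepsilon=\sqrt\lambda-\frac18-\frac1{64}\lambda^{-1/2}+O(\lambda^{-1})$ [13]. Using it in Eq. (13), and choosing $1-\mathrm e^{-x}=C_0/(2\sqrt\lambda)$ in Eq. (14), we find

$$
-\frac{C_0^3}{64\sqrt\lambda}+O(\lambda^{-1})\le e-C_0\sqrt\lambda+\frac{C_0^2}{8}\le-\frac{C_0^3}{96\sqrt\lambda}+O(\lambda^{-1}). \tag{15}
$$

The relative width of the enclosure is asymptotically $C_0^2/(192\lambda)$.

Reference [2] observed that the correlation energy $\varepsilon-e$ appears to be small. Equation (2) shows that, at every coupling, it is at most a fraction $1-C_0$ of $\varepsilon$. This fraction is about 1.7% in 1D, 4.2% in 2D and 20.4% in 3D. By Eq. (15), it cannot be reduced.

Table 1 evaluates Eq. (2) by hand. For the lower bound we used $\varepsilon(\mu)=\mu-z$ and the Mathieu continued fraction

$$
z=\cfrac{\mu^2/2}{2+z-\cfrac{\mu^2/4}{8+z-\cfrac{\mu^2/4}{18+z-\cdots}}}.
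$$

**Table 1.** Bounds on the energy per plaquette, rounded outwards, with the value of $x$ used in the upper bound. The last two columns are taken from the tables of Ref. [2], using its highest LSUB2 level. An asterisk marks a value excluded by the bounds.

| Model | $\lambda$ | Lower | Upper | $x$ | LSUB2 | Other estimate |
|---|---|---|---|---|---|---|
| 1D | 10 | 2.983 | 2.986 | 0.169 | 2.9841 | |
| 2D | 2 | 1.202 | 1.233 | 0.417 | 1.2217 | 1.215 [3] |
| 2D | 4 | 1.789 | 1.797 | 0.275 | 1.8100\* | 1.785\* [3] |
| 2D | 6 | 2.224 | 2.229 | 0.218 | 2.2480\* | |
| 2D | 9 | 2.754 | 2.757 | 0.174 | 2.7816\* | 2.763\* [5] |
| 3D | 1 | 0.676 | 0.711 | 0.515 | 0.7561\* | |
| 3D | 2 | 1.032 | 1.043 | 0.332 | 1.1230\* | |
| 3D | 3 | 1.291 | 1.296 | 0.262 | 1.2735\* | |
| 3D | 4 | 1.507 | 1.510 | 0.222 | 1.2868\* | |

In 3D at $\lambda=4$ the enclosure has a width of 0.2%, whereas LSUB2 is about 15% too low. At $\lambda=1$, where LSUB2 has converged in the number of modes, it is already more than 6% too high.

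## 5. THE U(1) MODELS AT WEAK COUPLING

To prove Eq. (3), we first expand a convex, noncompact model uniformly in the volume. We then show that its energy is exponentially close to the true one. Throughout this section $\lambda$ is large, $g=\lambda^{-1/4}$, and constants in $O(\cdot)$ depend only on $d$.

Let $v$ be the even function with $v(0)=0$ and $v''(x)=\cos(\min\{|x|,1\})$. Then

$$
v=1-\cos x\ \text{ on }[-1,1],\qquad 1-\cos x\le v\le\tfrac12x^2,\qquad \tfrac12\le v''\le1.
$$

Define $\tilde H=-\frac12\Delta+\lambda\sum_pv(B_p)$ on functions of $a\in\mathcal A$, with $B=Da$. Write its normalized ground state as $\mathrm e^S$ and its energy as $\tilde E=N\tilde e_M$. By Sec. 2, $e_M\le\tilde e_M$.

**An integral equation for the convex model.** Put $Y=-\nabla S$. The gradient of the CCM equation $\mathrm e^{-S}\tilde H\mathrm e^S=\tilde E$ is

$$
\big(\tfrac12\Delta-Y\cdot\nabla\big)Y=-\lambda D^Tv'(B), \tag{16}
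$$

where scalar functions of $B$ act componentwise.

Following stochastic mechanics and control theory [14], consider the stationary diffusion

$$
da=-g^2Y\,dt+g\,dW,\qquad t\in\mathbb R,
$$

where $W$ is Brownian motion in $\mathcal A$. Its law at each time is $\mathrm e^{2S}$. Both $\nabla\mathrm e^S$ and $(\tilde H-\tilde E)\nabla\mathrm e^S=-\lambda D^Tv'(B)\mathrm e^S$ are square integrable. Hence $Y$ lies in the domain of the generator, and Dynkin's formula applies in $L^2$.

With $y=g^2UY$ we obtain

$$
dB=-\Omega y\,dt+gD\,dW,\qquad dy=-\Omega\,v'(B)\,dt+d(\text{martingale}).
$$

Set $u(x)=x-v'(x)$, which has Lipschitz constant at most $\frac12$. The process $\rho=B-y$ has drift $\Omega[\rho-u(B)]$, and $B$ has drift $-\Omega B+\Omega\rho$. Both lie in the range of $\Omega$, on which $\mathrm e^{-s\Omega}\to0$.

We may therefore integrate the equation for $\rho$ from the far future and that for $B$ from the far past. Writing $\mathbb E_t$ for conditioning on the history up to time $t$, this gives

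$$
B=g\xi+\mathcal G\,u(B),\qquad \xi(t)=\int_{-\infty}^t\mathrm e^{-(t-s)\Omega}D\,dW(s), \tag{17}
$$

$$
(\mathcal GZ)(t)=\int_0^\infty ds\,\Omega\mathrm e^{-s\Omega}\;\mathbb E_{t-s}\int_0^\infty ds'\,\Omega\mathrm e^{-s'\Omega}Z(t-s+s').
$$

The field $\xi$ is Gaussian, with $\mathbb E\,\xi_p^2=C_M\le1$.

On stationary processes, use the norm $\|Z\|^2=N^{-1}\sum_p\mathbb E\,Z_p(t)^2$. In an eigenbasis of $\Omega$, each integral in $\mathcal G$ is either zero or an average of time shifts. Conditioning also cannot increase the norm. Therefore $\|\mathcal G\|\le1$, however small the photon frequencies are. Contraction arguments of this kind are known for classical gradient fields [15].

Finally, the virial theorem gives

$$
\tilde e_M=\lambda\,\mathbb E\,w(B_p),\qquad w(x)=v(x)+\tfrac12xv'(x),\qquad |w'(x)|\le2|x|. \tag{18}
$$

On $[-1,1]$, $u$ and $w$ agree with the entire functions $u_*=x-\sin x$ and $w_*=1-\cos x+\frac12x\sin x$.

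**Growth of the perturbative terms.** Solve $b=g\xi+\mathcal Gu_*(b)$ recursively as a formal series $b=\sum_{k\ge1}g^kb_k$. Only odd $k$ occur, and each $b_k$ is a finite sum of multiple Wiener integrals $I_m$.

We control the $b_k$ by a majorant in one variable. Let $Z=\sum_mI_m(f_m)$ with symmetric kernels, and let $P=\sum_m\alpha_m\mathrm{He}_m$ be a combination of probabilists' Hermite polynomials. Write $Z\prec P$ if $\|f_m\|_{L^2}\le\alpha_m$ for all $m$. Then $|\mathbb EZ|$ is at most the standard Gaussian mean of $P$.

The product formula [16] reads

$$
I_m(f)I_{m'}(f')=\sum_r r!\binom mr\binom{m'}r I_{m+m'-2r}(f\otimes_rf'),\qquad \|f\otimes_rf'\|\le\|f\|\,\|f'\|.
$$

Hermite polynomials multiply with the same coefficients. Hence $Z\prec P$ and $Z'\prec P'$ imply $ZZ'\prec PP'$.

The operator $\mathcal G$ preserves each order $m$ and is a contraction on it. All the processes to which it is applied are covariant under lattice symmetries, so the norm of each order is the same at every plaquette. Thus $Z_p\prec P$ implies $(\mathcal GZ)_p\prec P$.

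Since $\xi_p\prec x$, induction gives $b_{k,p}\prec\beta_kx^k$, where $\beta(z)=\sum_k\beta_kz^k$ solves

$$
\beta=z+(\sinh\beta-\beta).
$$

By the implicit function theorem, $\beta$ is analytic at zero. So are its compositions with $u_*$ and $w_*$, after their Taylor coefficients are replaced by absolute values.

There is therefore an absolute constant $R$ with the following property. If $X_k$ is the coefficient of $g^k$ in $b_p$, $u_*(b_p)$ or $w_*(b_p)$, then $X_k\prec R^kx^k$. In particular,

$$
\|X_k\|_{L^q}\le\big(R\sqrt{kq}\,\big)^k\qquad\text{for even }q. \tag{19}
$$

Let $a_j(M)$ be the mean of the coefficient of $g^{2j+2}$ in $w_*(b_p)$. The same majorant gives $|a_j(M)|\le R^{2j+2}(2j+1)!!$.

**Truncation.** Put

$$
\delta=\frac1{640R^2},\qquad n=\lfloor\delta\sqrt\lambda\rfloor,\qquad \hat b=\sum_{k\le n}g^kb_k.
$$

For each $k\le n$ choose an even $q$ with $8n\le kq\le10n$. Then $q\ge8$, and Eq. (19) gives $\|g^kX_k\|_{L^q}\le8^{-k}$.

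Fix a plaquette and a time. By Markov's inequality, outside an event of probability $n2^{-8n}$ we have $|g^kb_{k,p}|\le4^{-k}$ for every $k\le n$. There the polynomial $\sum_{k\le n}z^kg^kb_{k,p}$ has modulus less than one for $|z|\le2$.

For $F=u$ or $F=w$, Cauchy's estimate in $z$ then shows that $F(\hat b_p)$ differs from the series $F_*(b_p)$, truncated at order $g^n$, by $O(2^{-n})$.

Both of these quantities are bounded in $L^4$, since $|u|\le|x|$ and $|w|\le x^2$. By Hölder's inequality, the exceptional event contributes $O((n2^{-8n})^{1/4})$ to the $L^2$ norm of their difference. Hence

$$
\big\|F(\hat b_p)-[F_*(b_p)]_{\le n}\big\|_{L^2}=O(2^{-n}). \tag{20}
$$

By construction, $\hat b=g\xi+\mathcal G[u_*(b)]_{\le n}$. Subtracting this from Eq. (17) gives

$$
\|B-\hat b\|\le\tfrac12\|B-\hat b\|+O(2^{-n}).
$$

So $\|B-\hat b\|=O(2^{-n})$, and Eqs. (18) and (20) yield

$$
\tilde e_M=\sum_{2j+2\le n}a_j(M)\,\lambda^{(1-j)/2}+O(\lambda2^{-n}), \tag{21}
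$$

uniformly in $M$. Being the asymptotic coefficients at fixed $M$, the $a_j(M)$ are those of ordinary perturbation theory about the harmonic vacuum.

**Large fields in the compact model.** We return to $H$ and combine a local comparison of vacuum energies with an exponential weight. Fang and Tong [17] used this combination to bound the electric field.

As one coupling $\lambda_p$ is raised from $0$ to $\lambda$, Sec. 2 shows that $\langle\cos B_p\rangle$ is always at least its one-plaquette value. By the Hellmann–Feynman theorem, the energy rises by at most $\varepsilon(\lambda)\le\sqrt\lambda$. With $\sigma=\sqrt\lambda\,(1-\cos B_p)$, this means

$$
H-E\ge\sqrt\lambda\,(\sigma-1).
$$

Apply Eq. (6) with $f=\Psi$ and $\varphi=\mathrm e^{\sigma/4}\Psi$. Since $\frac12|\nabla\mathrm e^{\sigma/4}|^2\le\frac14\sqrt\lambda\,\sigma\mathrm e^{\sigma/2}$, we get $\langle(\frac34\sigma-1)\mathrm e^{\sigma/2}\rangle\le0$. Therefore

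$$
\langle\mathrm e^{\sigma/2}\rangle\le\big\langle(2-\tfrac34\sigma)\mathrm e^{\sigma/2}\big\rangle\le3.
$$

Take the angles $B_p$ in $(-\pi,\pi]$. Because $\frac12(1-\cos\frac12)>\frac1{17}$, the probability that some $|B_p|$ exceeds $\frac12$ is at most

$$
\eta=3N\mathrm e^{-\sqrt\lambda/17}.
$$

Suppose that $\eta\le\frac12$. Let $\chi=\min_p\theta(B_p)$, where $\theta$ equals $1$ for $|B|\le\frac12$, vanishes for $|B|\ge\frac34$, and is linear in between. Then $|\nabla\chi|^2\le64$. By Eq. (6), the normalized state proportional to $\chi\Psi$ has energy at most $E+64\eta$.

This state is supported where all $|B_p|<1$. On each connected component of that region, $B=h+Da$. Here $h$ is a constant vector orthogonal to the range of $D$, and $a$ is locally a translate of the projection of $A$ on $\mathcal A$.

Let $\tilde H_h$ be the convex model with $B=h+Da$, and let $\tilde E(h)$ be its energy. Its ground state provides a positive solution of $Hf=\tilde E(h)f$ on the component.

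The function $\tilde E(h)$ is even. It is also convex. Indeed, marginals of log-concave functions are log-concave (Prékopa's theorem, see Ref. [18]), so the time-discretized form of $\langle\varphi|\mathrm e^{-t\tilde H_h}|\varphi\rangle$ is log-concave in $h$ for Gaussian $\varphi$. This property survives the limits defining $\tilde E(h)$.

Thus $\tilde E(h)\ge\tilde E(0)$. Applying Eq. (6) on every component gives

$$
\tilde e_M\le e_M+192\,\mathrm e^{-\sqrt\lambda/17}\qquad\text{if }\eta\le\tfrac12. \tag{22}
$$

**The bulk limit.** Equation (22) covers exponentially large volumes. To go further, tile a lattice whose side $M'$ is a multiple of $M$ by cells of side $M$. Assign each link to the cell of its initial site.

On each cell take the ground state of $\tilde H$ for side $M$, multiplied by a Gaussian whose square has variance $\kappa=\sqrt M$ in each direction of $\ker D$. The product over cells is a trial function, with extra kinetic energy $O(1/\kappa)$ per plaquette. Plaquettes lying within one cell keep their former distribution. The others form a fraction at most $2/M$, and each costs $O(\lambda\max_l\overline{A_l^2})$, the bar denoting the trial mean.

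To bound this mean we use the Brascamp–Lieb inequality [18]: multiplying a Gaussian density by a log-concave function cannot increase its covariance. Since $v-x^2/4$ is convex, it applies to the discretized path integral. It bounds the ground-state covariance of $a$ by $(2\lambda D^TD)^{-1/2}$ on $\mathcal A$.

The diagonal of this matrix is bounded uniformly in $M$. For $d\ge2$ this follows from the integrability of $1/|k|$, and in 1D the frequencies are bounded away from zero. The mean of $a$ vanishes by symmetry. Hence $\overline{A_l^2}=O(1+\kappa)$, and

$$
\tilde e_{M'}\le\tilde e_M+O(\lambda/\sqrt M). \tag{23}
$$

Now choose $M=\lfloor\exp(\sqrt\lambda/(20d))\rfloor$, so that $\eta\le\frac12$ for large $\lambda$. Combining Eqs. (22) and (23) with $|e_M-e|=O(\lambda/M)$ gives, for every multiple $M'$ of $M$,

$$
e_{M'}\le\tilde e_{M'}\le e+O\big(\mathrm e^{-\sqrt\lambda/(50d)}\big).
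$$

Let $M'\to\infty$ through factorials, along a subsequence on which every $a_j(M')$ has a limit $a_j$. This subsequence does not depend on $\lambda$. Inserting Eq. (21) proves Eq. (3).

Within the retained range, the bounds on successive terms of Eq. (3) decrease by a factor of at least 640. Stopping earlier therefore costs at most twice the bound on the first omitted term, plus the exponential remainder. In particular, the series is asymptotic to all orders, and the $a_j$ do not depend on the subsequence. Equation (15) gives

$$
a_0=C_0,\qquad a_1=-\tfrac18C_0^2,\qquad -\tfrac1{64}C_0^3\le a_2\le-\tfrac1{96}C_0^3.
$$

## 6. CONCLUSION

The CCM energy formula, evaluated on free and wired clusters, gives a resummation of the strong-coupling series of the kind sought in Ref. [2]. It has two-sided error bounds and converges at all couplings in all dimensions. At weak coupling, the closed-form bounds exclude several published estimates, and perturbation theory determines the bulk energy to exponential accuracy.

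These results have limits. The cluster sequence uses exact cluster ground states, and we have not proved that the LSUB$m$ truncation of the correlation operator converges. Nor have we evaluated the sequence numerically, and its guaranteed rate $1/L$ is slow. At intermediate coupling in 2D the closed-form enclosure is a few percent wide, and the numerical bounds of Ref. [8] may be tighter there. The constants in Eq. (3) have not been optimized.

Energy bounds alone do not decide the order of the 3D transition. An extension to $SU(2)$ would need substitutes for both Ginibre's inequality and the linearity of the curl.
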